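\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=3cm, right=3cm, top=2.6cm, bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Affine vortices at an arbitrary level of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We classify the finite energy vortices over the complex plane with relatively compact image, for every compact connected group and every Hamiltonian K\"ahler target on which the complexified group acts. The theorems of Taubes, Xu and Venugopalan--Woodward require finite stabilizers on the zero level of the moment map. We remove this assumption, together with properness and convexity at infinity. Vortices correspond to holomorphic maps with a real weight at infinity which satisfy a decay condition and a polystability condition. For linear torus actions the answer is an explicit list of polyhedral conditions.
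\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact connected Lie group $K$ act on a K\"ahler manifold $X$ with moment map $\mu$, and let $G$ be the complexification of $K$. Affine vortices are the finite energy solutions of the vortex equation over $\C$ with target $X$. They are the objects counted by the quantum Kirwan map (see \cite{Ziltener, Woodward}). In this paper we describe all of them in holomorphic terms, with no assumption on the level set $\mu^{-1}(0)$.

Taubes \cite{Taubes} showed that for $K=U(1)$ and $X=\C$ a vortex is the same as a finite set of points with multiplicities. Xu \cite{Xu} treated the diagonal action on $\C^N$, where vortices correspond to nonzero $N$-tuples of polynomials up to a common scalar. The most general result known to us is that of Venugopalan--Woodward \cite{VW}. They assume that $X$ is compact, or convex at infinity with proper moment map, and that {\it stable equals semistable}, that is, the stabilizers on $\mu^{-1}(0)$ are finite. They identify vortices with bounded image with maps from a weighted projective line to the stack $X/G$ which send $\infty$ to the semistable locus. One example shows that the answer must change when there are continuous stabilizers: for the circle action on $\mathbb P^1$ with $\mu^{-1}(0)$ a pole, the magnetic flux is not quantized and there is no solution of degree one. This was found by Schroers \cite{Schroers} and Yang \cite{Yang}; see also \cite{CHV}.

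Our main result, Theorem \ref{main}, is the classification in general. The holomorphic data are a map $\psi:\C\to X$ and an element $\lambda\in i\mf k$, which replaces the degree and need not be rational. Such a pair comes from a vortex if and only if three conditions hold. First, $z^{-\lambda}\psi(z)$ has a limit at infinity. Second, for some compact set $\Omega\subset G$,
\[
\dist\big(z^{-\lambda}\psi(z),\ \Omega\cdot\mu^{-1}(0)\big)=O(|z|^{-1}).
\]
Third, the pair is polystable. The vortex is then unique, and every vortex with relatively compact image arises in this way. When stable equals semistable, the second condition only says that the limit is semistable and the third is empty, so we recover the bijection of \cite{VW}. For linear targets the condition on the image is automatic.

The proof has three ingredients. The first is a normal form for $\psi$ at infinity, obtained by applying the slice theorem repeatedly, once for each scale between $1$ and $|z|^{-1}$. It plays the role which the spectral decomposition plays for wild Higgs bundles \cite{BB, Mochizuki_wild}. The second is a differential inequality which forces a vortex to follow this normal form. It is modelled on Simpson's use of the Ahlfors lemma in \cite{Simpson90}, and it replaces the decay estimates that are available at a regular level. The third is the construction of solutions by exhausting $\C$ with Dirichlet problems. Here we follow Donaldson \cite{Donaldson} and Mochizuki \cite{Mochizuki_KH}, and we obtain destabilizing reductions by the method of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Simpson88}, using the maximal weights of Mundet \cite{Mundet}. The first two ingredients carry the new part of the argument.

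The classification is a bijection of sets, as in \cite{VW}. We do not study the topology of the moduli space or the quantum Kirwan map at a singular level.

\subsection*{Organization}

Section \ref{s2} collects general facts on the vortex equation. In Section \ref{s3} we define the holomorphic objects and state the theorem. Section \ref{s4} contains the normal form. In Section \ref{s5} we pass from vortices to holomorphic data, and in Section \ref{s6} we construct vortices. Section \ref{s7} makes the result explicit for linear targets.

\section{Symplectic vortex equation}\label{s2}

\subsection{Vortex equation}

Fix an embedding $K\subset U(\ell)$, so that $G\subset GL(\ell,\C)$, and put $\mf p=i\mf k$. Fix any invariant inner product on $\mf k$ and extend it to a Hermitian product on $\mf g$. Throughout, $X$ is a K\"ahler manifold with a holomorphic $G$-action whose restriction to $K$ is Hamiltonian. We write $\xi x\in T_xX$ for the infinitesimal action of $\xi\in\mf g$. We regard the moment map as an equivariant map $\mu:X\to\mf p$ such that the gradient of $\mu^\xi=\langle\mu,\xi\rangle$ at $x$ is $\xi x$. Thus
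\begin{align}\label{mono}
\frac{d}{dt}\mu^\xi(e^{t\xi}x)=|\xi e^{t\xi}x|^2\ge0,\qquad \xi\in\mf p.
\end{align}
Put $Z=\mu^{-1}(0)$. By \eqref{mono}, a $G$-orbit meets $Z$ in at most one $K$-orbit.

Let $z=z_1+iz_2$, $r=|z|$, $\Delta=\partial_1^2+\partial_2^2$, and $\D_R=\{r\le R\}$. For a $K$-connection $A$ with covariant derivative $D$, let $\Theta_A=-i*F_A=2F_A(\partial_{\bar z},\partial_z)$, which takes values in $\mf p$. The vortex equation is
\[
\ov\partial_Au=0,\qquad \Theta_A=\mu(u),
\]
and the energy density of a solution is $|D_1u|^2+|\mu(u)|^2$. An {\bf affine vortex} is a smooth solution on $\C$ with finite energy and relatively compact image.

The symmetric space $Y=K\backslash G$ has nonpositive curvature. Its geodesics are the curves $Ke^{ts}g$ with $s\in\mf p$, and $d(Kg,Ke^sg)=|s|$. For $x\in X$, the Kempf--Ness function on $Y$ has derivative $\mu^s(e^{ts}gx)$ along such a geodesic, so it is convex. A {\bf metric} is a map from a domain to $Y$, smooth unless stated otherwise. We represent it locally by a map $g$ to $G$. Let $A_g$ be the $K$-connection with $(0,1)$-part $-\ov\partial g\,g^{-1}$, and write $\Theta_g=\Theta_{A_g}$. We call $g$ {\bf flat} if $\Theta_g=0$.

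By Grauert's theorem, a holomorphic principal bundle with connected structure group over an open Riemann surface is trivial. Hence every pair on $\C$ with $\ov\partial_Au=0$ has the form $(A_g,g\psi)$ with $\psi:\C\to X$ holomorphic, and the vortex equation becomes
\begin{align}\label{eq}
\Theta_g=\mu(g\psi).
\end{align}
Gauge transformations act by $g\mapsto kg$. The pair $(g,\psi)$ is determined by $(A,u)$ up to a {\bf change of frame} $(g,\psi)\mapsto(gc,c^{-1}\psi)$, with $c$ holomorphic and $G$-valued. Changes of frame preserve distances between metrics.

\begin{lemma}\label{formulas}
Let $g_1=e^sg_0$ with $s$ valued in $\mf p$. Let $D$ be the covariant derivative of $A_{g_0}$, and put $q_T(x)=4\int_0^Te^{2tx}dt$. Then for $\epsilon>0$,
\begin{align}
\tfrac12\Delta|s|^2&=\langle\Theta_{g_1}-\Theta_{g_0},s\rangle+\langle q_1(\ad s)D_{\bar z}s,D_{\bar z}s\rangle,\label{id}\\
\Delta\sqrt{\epsilon+|s|^2}&\ge\langle\Theta_{g_1}-\Theta_{g_0},s\rangle/\sqrt{\epsilon+|s|^2}.\label{kato}
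\end{align}
Where $|s|\le1$ we have
\begin{align}\label{curv}
\Theta_{g_1}=\frac{\sinh\ad s}{\ad s}(D_1^2+D_2^2)s+\cosh(\ad s)\Theta_{g_0}+O(|Ds|^2).
\end{align}
\end{lemma}

\begin{proof}
The covariant derivatives of $A_{g_1}$ are $e^s\circ D_{\bar z}\circ e^{-s}$ and $e^{-s}\circ D_z\circ e^s$. Hence
\[
\Ad(e^{-s})\Theta_{g_1}=\Theta_{g_0}+2D_{\bar z}\Big(\frac{1-e^{-2\ad s}}{\ad s}D_zs\Big).
\]
Pairing with $s$ and using the Leibniz rule gives \eqref{id}. Since $q_1>0$, $q_1(0)=4$ and $s\in\ker\ad s$, the last term of \eqref{id}, multiplied by $|s|^2$, is at least $|\frac12\nabla|s|^2|^2$. This gives \eqref{kato}. Finally, $A_{g_1}-A_{g_0}$ has components $\frac{1-e^{-\ad s}}{\ad s}D_zs$ and $-\frac{e^{\ad s}-1}{\ad s}D_{\bar z}s$. Computing the curvature and using $[D_{\bar z},D_z]s=\frac12[\Theta_{g_0},s]$ gives \eqref{curv}.
\end{proof}

By \eqref{mono} and \eqref{kato}, {\it the distance between two solutions of \eqref{eq} with the same $\psi$ is subharmonic}. Taking $X$ to be a point, this and the results below apply also to flat metrics.

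\subsection{The Dirichlet problem}

The next result is close to those of \cite{Donaldson, Venugopalan}. We include a proof because our target is arbitrary.

\begin{prop}\label{dirichlet}
Let $\psi$ be holomorphic near a compact disc or annulus. Then \eqref{eq} has a unique solution with given smooth boundary values. On an open set, a locally bounded sequence of solutions with the same $\psi$ has a subsequence converging in $C^\infty_{loc}$.
\end{prop}

\begin{proof}
Uniqueness follows from the maximum principle. Flat $GL(\ell,\C)$-metrics with given boundary values exist by \cite{Donaldson}. If the boundary values lie in $Y$, so does the solution. Indeed, along a path of boundary values in $Y$ starting at a constant, this property is closed, and it is open by the implicit function theorem for $G$.

Now keep the boundary values fixed and consider $\Theta_{g_t}=t\mu(g_t\psi)$, $0\le t\le1$. The linearization $s\mapsto(D_1^2+D_2^2)s-t\,d\mu(su)$ is invertible under Dirichlet conditions, so the set of solvable $t$ is open. By \eqref{mono} and \eqref{kato} we have $\Delta d(g_t,g_0)\ge-|\mu(g_0\psi)|$. So $g_t$ and $\Theta_{g_t}$ are uniformly bounded, and in the same way $\Delta d(g_t,g_{t'})\ge-C|t-t'|$. Thus $g_t$ is Lipschitz in $t$ for the uniform distance. A uniformly convergent sequence of Hermitian metrics with fixed boundary values and bounded curvature is bounded in $W^{2,p}$ for all $p<\infty$ \cite[Lemma 6.4]{Simpson88}. So the set of solvable $t$ is closed, by elliptic regularity.

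For a locally bounded sequence of solutions the curvatures are locally bounded. In Uhlenbeck gauges \cite{Uhlenbeck} on small discs the connections are bounded in $W^{1,p}$. The equation $\ov\partial g=-A^{0,1}g$ then bounds $g$ in $W^{2,p}_{loc}$, and bootstrapping gives the last assertion.
\end{proof}

An {\bf end} is a connected finite cover $\Sigma$ of a region $\{r\ge R_0\}$. We increase $R_0$ whenever convenient. We use two elementary facts about ends.
\begin{enumerate}
\item[(E1)] A subharmonic function $f\not\equiv-\infty$ with $f\le o(\log r)$ is bounded above, and $\Delta f$ has finite mass near infinity.
\item[(E2)] If $F$ is smooth, integrable and $O(r^{-2})$, then $F=\Delta v$ with $v=o(\log r)$.
\end{enumerate}
The first follows from the maximum principle and the convexity of circle means in $\log r$. For the second, use the coordinate $\log z$, in which $\Sigma$ is a half cylinder. Its Green function is bounded by $C\min(\log r,\log r')$ apart from the local logarithmic singularity, and dominated convergence applies.

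For metrics on an end we write $g\sim g'$ if $d(g,g')=o(\log r)$. By (E1), two solutions of \eqref{eq} with $g\sim g'$ are at bounded distance.

\begin{lemma}\label{exterior}
Let $\Sigma'\to\Sigma$ be a covering of ends and $\psi:\Sigma\to X$ holomorphic. Let $g_0$ be a metric on $\Sigma'$ and $g'$ a metric on $\Sigma$ with $g'\sim g_0$. Suppose $v=o(\log r)$ is a continuous function on $\Sigma'$ such that $\sqrt{1+d(g,g_0)^2}+v$ is subharmonic for every local solution $g$ of \eqref{eq}. Then the solutions $g_R$ on $\{R_0\le r\le R\}\subset\Sigma$ with boundary values $g'$ subconverge, as $R\to\infty$, to a solution $g$ with $d(g,g_0)\le C-v$. In particular $g\sim g'$.
\end{lemma}

\begin{proof}
By the maximum principle, $d(g_R,g_0)+v\le C+\epsilon_R\log r$ with $\epsilon_R\to0$. Apply Proposition \ref{dirichlet}.
\end{proof}

\section{Affine vortices and filtered maps}\label{s3}

\subsection{Admissible filtered maps}

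\begin{defn}
A {\bf filtered map} is a pair $(\lambda,\psi)$ with $\lambda\in\mf p$ and $\psi:\C\to X$ holomorphic. An isomorphism $(\lambda,\psi)\to(\lambda',\psi')$ is a holomorphic map $c:\C\to G$ such that $\psi'=c\psi$ and $r^{-\lambda'}c\,r^\lambda$ stays in a compact subset of $G$ as $r\to\infty$. A filtered map is {\bf admissible} if
\begin{enumerate}
\item[(A1)] as $z\to\infty$, all branches of $z^{-\lambda}\psi(z)$ converge to one point $\psi(\infty)\in X$;
\item[(A2)] $\dist(z^{-\lambda}\psi(z),\Omega Z)=O(1/r)$ for some compact set $\Omega\subset G$.
\end{enumerate}
\end{defn}

The flat metric $r^{-\lambda}$ describes an extension of the trivial $G$-bundle to $\mathbb P^1$ with a parabolic structure at infinity. The maps $c$ as above with $\lambda'=\lambda$ form a group $\Gamma_\lambda$. In an eigenbasis of $\lambda$ their entries $c_{ij}$ are polynomials of degree at most $\lambda_i-\lambda_j$. So $\Gamma_\lambda$ is a linear algebraic group, the semidirect product of the centralizer of $\lambda$ in $G$ with a unipotent group. We let $\mf{aut}(\lambda,\psi)$ be the Lie algebra of polynomial maps $\xi:\C\to\mf g$ with $\xi\psi=0$ and $\Ad(r^{-\lambda})\xi$ bounded at infinity.

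\subsection{Polystability}

For $\chi\in\mf p$, let $Q_\chi\subset G$ be the parabolic subgroup of those $q$ for which $e^{t\chi}qe^{-t\chi}$ is bounded as $t\to+\infty$. Let $\mf n_\chi$ be the sum of the negative eigenspaces of $\ad\chi$, so that $\Ad(Q_\chi)\chi=\chi+\mf n_\chi$. Let $\beta:Q_\chi\to\R$ be the homomorphism with differential ${\rm Re}\langle\,\cdot\,,\chi\rangle$.

A {\bf reduction} is a pair $(\chi,\sigma)$ with $\sigma:\C\to G/Q_\chi$ holomorphic. Choose a holomorphic lift $c:\C\to G$ of $\sigma$. Given a metric $g$, write $gc=kq$ with $k\in K$ and $q\in Q_\chi$, and set
\[
\chi_g=\Ad(k)\chi,\qquad b_g=-\beta(q).
\]
Another lift changes $b_g$ by a harmonic function on $\C$. At each point $b_g$ is a Busemann function of $g$, so $|b_g-b_{g'}|\le|\chi|\,d(g,g')$. In the gauge $k=1$ we have $A_{\bar z}=-\partial_{\bar z}q\,q^{-1}$. It follows that $D_{\bar z}\chi_g\in\mf n_{\chi_g}$, and pairing the curvature with $\chi$ gives the Chern--Weil formula
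\begin{align}\label{CW}
\Delta b_g=B_g-\langle\Theta_g,\chi_g\rangle,\qquad B_g:=2\big\langle|\ad\chi_g|^{-1}D_{\bar z}\chi_g,D_{\bar z}\chi_g\big\rangle\ge0.
\end{align}
Let $\ov b_g(r)$ denote the mean of $b_g$ over the circle of radius $r$. For $g=r^{-\lambda}$ it is convex in $\log r$, so we may define
\begin{align}\label{degree}
\deg_\lambda(\chi,\sigma)=\lim_{r\to\infty}\ov b_g(r)/\log r\ \in(-\infty,+\infty].
\end{align}
Any $g\sim r^{-\lambda}$ gives the same limit. For the constant metric, $B_g$ is comparable to $|d\sigma|^2$. Hence the degree is finite exactly when $\sigma$ has finite area, that is, when it extends to $\mathbb P^1$. As an example, let $G=GL(\ell,\C)$ and let $-\chi$ be a projection of rank one. If $\sigma$ is the line spanned by coprime polynomials $(p_1,\dots,p_\ell)$ in an eigenbasis of $\lambda$, the degree is $\max_i(\deg p_i-\lambda_i)$.

As in \cite{Mundet}, the maximal weight is $w(x,\chi)=\lim_{t\to+\infty}\mu^\chi(e^{t\chi}x)\in(-\infty,+\infty]$. It is the asymptotic slope of the Kempf--Ness function along a ray. A convex function has equal slopes along asymptotic rays, so $w(qx,\chi)=w(x,\chi)$ for $q\in Q_\chi$. Therefore, for every metric $g$,
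\begin{align}\label{weight}
w_\sigma:=w(c^{-1}\psi,\chi)=w(g\psi,\chi_g)\ge\langle\mu(g\psi),\chi_g\rangle.
\end{align}

\begin{defn}
A reduction $(\chi,\sigma)$ is {\bf compatible} with $\psi$ if $w_\sigma\le0$ on $\C$. It is {\bf split} if some $\xi\in\mf{aut}(\lambda,\psi)$ satisfies $\xi(z)\in\Ad(c(z))(\chi+\mf n_\chi)$ for all $z$. The filtered map $(\lambda,\psi)$ is {\bf polystable} if every compatible reduction has degree $\ge0$, and those of degree $0$ are split.
\end{defn}

\subsection{The classification}

\begin{thm}\label{main}
Let $K$ be a compact connected Lie group, and let $X$ be a K\"ahler manifold with a holomorphic $G$-action whose restriction to $K$ is Hamiltonian.
\begin{enumerate}
\item Every affine vortex can be written as $(A_g,g\psi)$, where $(\lambda,\psi)$ is an admissible polystable filtered map and $g\sim r^{-\lambda}$. The gauge class of the vortex determines $(\lambda,\psi)$ up to isomorphism.
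\item For every admissible polystable $(\lambda,\psi)$, equation \eqref{eq} has a solution $g\sim r^{-\lambda}$ on $\C$. The pair $(A_g,g\psi)$ is an affine vortex, its gauge class does not depend on the choice of $g$, and $d(g,r^{-\lambda})=O(\log\log r)$.
\end{enumerate}
Hence gauge classes of affine vortices are in bijection with isomorphism classes of admissible polystable filtered maps.
\end{thm}

\begin{rem}
Suppose the stabilizers on $Z$ are finite. Then every point of $GZ$ is interior to some $\Omega Z$, so given (A1), condition (A2) means $\psi(\infty)\in GZ$. On $GZ$ we have $w(x,\chi)>0$ for $\chi\ne0$, so polystability is automatic. The element $e^{2\pi i\lambda}$ fixes $\psi(\infty)$, hence has finite order, and $z^\lambda$ is the transition function of a bundle on a weighted projective line. This is the description given in \cite{VW}.
\end{rem}

\section{Normal form at infinity}\label{s4}

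\subsection{Slices}

All subgroups $H\subset G$ below are complexifications of $K\cap H$, possibly disconnected. We put $\mf p_H=\mf p\cap\mf h$. The image $Y_H$ of $H$ in $Y$ is totally geodesic, and an $H$-metric is a metric with values in $Y_H$.

For a unitary representation $N$ of $K\cap H$, let $\mu_N^\xi(n)=\frac12\langle\xi n,n\rangle$ and $m(n)=\inf_{h\in H}|hn|$. Let $P$ be the map given by a set of homogeneous generators of the $H$-invariant polynomials. By Kempf--Ness theory \cite{KN}, $\mu_N(n)=0$ if and only if $|n|=m(n)$. Each nonempty fibre of $P$ contains exactly one $K\cap H$-orbit of such vectors, and $m(n)$ is a continuous function of $P(n)$. By compactness of the unit sphere,
\begin{align}\label{KN}
|\mu_N(n)|/|n|^2\to0\quad\Longrightarrow\quad m(n)/|n|\to1.
\end{align}

Let $x_0\in Z$ and let $H_0$ be its stabilizer in $G$. Write $(\mf gx_0)^\perp=F_0\oplus N_0$, where $F_0$ is the subspace fixed by $H_0$ and $N_0$ is its orthogonal complement. The holomorphic slice theorem \cite{Sjamaar, HL} identifies an invariant neighbourhood $U$ of $x_0$ with $G\times_{H_0}S_0$, where $S_0=\{|P|<\delta\}\subset F_0\oplus N_0$. The point $x_0$ corresponds to $[1,0]$, and the differential there is the identity on $F_0\oplus N_0$. We regard $S_0$ as a subset of $X$, and $P$ as a $G$-invariant map on $U$. For a zero of $\mu_N$ in a representation the same statement holds with the affine slice, and the neighbourhood is a union of fibres of $P$ \cite{Luna}.

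\begin{lemma}\label{potential}
There is a $K$-invariant function $\rho$ on $U$ such that $d\rho(\xi x)=\mu^\xi(x)$ for $\xi\in\mf p$, and
\begin{align}\label{taylor}
\rho(e^sv)=\tfrac12|sx_0|^2+\tfrac14|v|^2+O(|s|^3+|v|^3),\qquad s\in\mf p\cap\mf h_0^\perp,\ v\in S_0.
\end{align}
For a solution of the vortex equation with values in $U$, the energy density equals $\Delta\rho(u)$.
\end{lemma}

\begin{proof}
The manifold $U$ is Stein and retracts to the isotropic orbit $Kx_0$. So the K\"ahler form is $2i\partial\ov\partial\rho$ with $\rho$ invariant under $K$. Then $d\rho(\xi x)$ defines a moment map, which differs from $\mu$ by a central element $\tau\perp\mf p_{H_0}$. The homomorphism $ke^s\mapsto\langle\tau,s\rangle$ descends to a pluriharmonic function on $G/H_0$, and we use it to remove this difference. Subtracting the real part of an invariant polynomial of degree $\le2$ on $S_0$, we get \eqref{taylor} for $s=0$. The terms involving $s$ come from \eqref{mono} and $S_0\perp\mf gx_0$. At a given point, which we take as origin, we can choose gauge and frame so that $g=\exp(\frac14|z|^2\Theta_g(0)+O(|z|^3))$. This shows $\Delta\rho(u)=|D_1u|^2+\langle\Theta_g,\mu(u)\rangle$.
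\end{proof}

In particular $g\mapsto\rho(gx)$ is convex on $Y$, and $\rho$ has a strict local minimum $0$ along $Kx_0$.

\begin{lemma}\label{adm}
A filtered map $(\lambda,\psi)$ is admissible if and only if there are $x_0\in Z$ and a possibly discontinuous metric $g$ near infinity, at bounded distance from $r^{-\lambda}$, such that $g\psi\to Kx_0$ and $\dist(g\psi,Z)=O(1/r)$. In particular admissibility is invariant under isomorphism.
\end{lemma}

\begin{proof}
If $(\lambda,\psi)$ is admissible, choose $h(z)\in\Omega$ such that $h^{-1}z^{-\lambda}\psi$ is within $O(1/r)$ of $Z$. Its limit points lie in $Z\cap G\psi(\infty)$, which is one $K$-orbit. Conversely, the existence of $g$ gives (A2), and shows that $z^{-\lambda}\psi$ stays in a compact subset of $U$. Embed the affine variety $G\times_{H_0}(F_0\oplus N_0)$ in a representation of $G$. In an eigenbasis of $\lambda$, each coordinate of $z^{-\lambda}\psi$ is bounded and is a real power of $z$ times a holomorphic function. So it converges.
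\end{proof}

\subsection{Iterated slices}

\begin{prop}\label{tower}
Let $\psi:\Sigma\to U$ be holomorphic on an end, with $P(\psi)\to0$. After passing to a finite cover and changing the frame, $\psi$ takes values in $S_0$ and there exist
\begin{itemize}
\item rational numbers $0=a_0<a_1<\dots<a_J\le1<a_{J+1}$, for some $J\ge0$;
\item for $1\le j\le J$, a vector $x_j\ne0$ in $N_{j-1}$ with $\mu_{N_{j-1}}(x_j)=0$ and stabilizer $H_j\subset H_{j-1}$, and an orthogonal decomposition $N_{j-1}=\mf h_{j-1}x_j\oplus F_j\oplus N_j$, where $F_j$ is the $H_j$-fixed part of $(\mf h_{j-1}x_j)^\perp$;
\item for $0\le j\le J$, a holomorphic map $f_j:\Sigma\to F_j$ tending to $0$,
\end{itemize}
such that for $0\le j\le J$
\[
\psi=\psi_j+\nu_j,\qquad \psi_j=f_0+\sum_{i=1}^jz^{-a_i}(x_i+f_i),\qquad \nu_j:\Sigma\to N_j.
\]
For $j<J$, the map $z^{a_{j+1}}\nu_j$ takes values in the slice at $x_{j+1}$, and its $H_j$-invariants converge to those of $x_{j+1}$. Finally $m(\nu_J)=O(r^{-a_{J+1}})$. Here and below, $m$ on $N_j$ refers to the group $H_j$.
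\end{prop}

\begin{proof}
The projection $U\to G/H_0$ defines a holomorphic $H_0$-bundle on $\Sigma$, which is trivial on a finite cover. So after a change of frame $\psi=f_0+\nu_0\in S_0$, with $f_0\to0$ and $m(\nu_0)\to0$.

Suppose level $j$ has been constructed and $r^{a_j}m(\nu_j)\to0$. The generators $P_l(\nu_j)$ extend holomorphically over infinity. Let $a\in(a_j,\infty]$ be the minimum over $l$ of the order of vanishing of $P_l(\nu_j)$, measured in powers of $1/z$, divided by $\deg P_l$. If $a>1$ we stop, and take for $a_{J+1}$ any rational number in $(1,a]$. Otherwise put $a_{j+1}=a$ and pass to a cover on which $z^a$ is defined. The invariants of $z^a\nu_j$ converge to those of some $x_{j+1}\ne0$ with $\mu_{N_j}(x_{j+1})=0$. So $z^a\nu_j$ eventually lies in the slice neighbourhood of $x_{j+1}$. After a further cover and an $H_j$-valued change of frame, which fixes $\psi_j$, we have
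\[
z^a\nu_j=x_{j+1}+f_{j+1}+z^a\nu_{j+1},\qquad f_{j+1}\to0,\quad m(z^a\nu_{j+1})\to0.
\]
Since $N_j$ has no nonzero fixed vector, $H_{j+1}$ is a proper algebraic subgroup of $H_j$. So the process stops.
\end{proof}

Write $z=(te^{i\theta})^{-1/\epsilon}$ on $\Sigma$, where $1/\epsilon$ is the degree of the cover. Thus $t=r^{-\epsilon}$. The next lemma moves $\psi_j$ exactly into $Z$.

\begin{lemma}\label{gamma}
For each $j$ there is a $G$-valued map $\gamma$, smooth in $(t,\theta)$ up to $t=0$ and equal to $1$ there, which commutes with $H_j$ and satisfies $y:=\gamma\psi_j\in Z$. In particular $\Theta_\gamma=O(r^{-2-\epsilon})$. As $r\to\infty$, the subspaces $\mf gy\subset T_yX$ converge to a subspace of $T_{x_0}X$ orthogonal to $N_j$. Moreover $|\xi y|\ge|\xi|/(Cr)$ for $\xi\perp\mf h_j$.
\end{lemma}

\begin{proof}
Put $H_{-1}=G$ and let $\mf m_i$ be the orthogonal complement of $\mf p_{H_i}$ in $\mf p_{H_{i-1}}$. We construct functions $\rho_0=\rho,\rho_1,\dots,\rho_j$, depending smoothly on $(t,\theta)$, with $\rho_i$ invariant under $K\cap H_{i-1}$. For $i\ge1$, the function $\rho_i$ is defined on a ball in $N_{i-1}$ containing $x_i$, and equals $\frac14|\cdot|^2$ at $t=0$.

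Given $\rho_i$, consider $\rho_i(e^s(x_i+v))$ for small $s\in\mf m_i$ and $v\in F_i\oplus N_i$. For $i=0$, $x_0+v$ means the point $v\in S_0$. At $t=0$ the quadratic Taylor polynomial is $\frac12|sx_i|^2+\frac14|v|^2$ plus an affine function of the $F_i$-component of $v$. The implicit function theorem gives a unique small critical point $s=s_i(v)$ in the variable $s$. It is smooth in $(v,t,\theta)$, equivariant under $K\cap H_i$, and $O(|v|^2)$ at $t=0$. Let $\hat\rho_i(v)$ be the critical value. For $i<j$ define
\[
\rho_{i+1}(n)=r^{2(a_{i+1}-a_i)}\big(\hat\rho_i(f_i+z^{a_i-a_{i+1}}n)-\hat\rho_i(f_i)\big),\qquad n\in N_i.
\]
The derivative of $\hat\rho_i$ at $f_i$ along $N_i$ is an invariant linear form, so it vanishes. Since $z^{a_i-a_{i+1}}$ is a positive integral power of $te^{i\theta}$, Taylor's formula shows that $\rho_{i+1}$ is smooth up to $t=0$ and equals $\frac14|n|^2$ there.

Now put $v_j=f_j$ and define, for decreasing $i$,
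\[
y_i=e^{s_i(v_i)}(x_i+v_i),\qquad v_{i-1}=f_{i-1}+z^{a_{i-1}-a_i}y_i.
\]
Suppose $\hat\rho_i$ is critical at $v_i$ along the $H_i$-orbit; this is trivial for $i=j$. The elements $ke^sh$ with $k\in K\cap H_{i-1}$, $s\in\mf m_i$, $h\in H_i$ give a submersion to $H_{i-1}$ near the identity. So $\rho_i$ is critical at $y_i$ along the $H_{i-1}$-orbit, and hence so is $\hat\rho_{i-1}$ at $v_{i-1}$. In the end $\mu(y_0)=0$. We have $y_0=\gamma\psi_j$ with $\gamma=e^{s_0(v_0)}\cdots e^{s_j(v_j)}$, and $\gamma$ commutes with $H_j$ by equivariance.

For $\xi\in\mf m_i\otimes\C$ with $i\le j$, we have $\xi\psi_j=z^{-a_i}(\xi x_i+o(|\xi|))$. The maps $\xi\mapsto\xi x_i$ are injective on $\mf m_i\otimes\C$, and their images are orthogonal to each other and to $N_j$. The remaining assertions follow, because $a_j\le1$, $\gamma\to1$, and $\Ad\gamma$ preserves $\mf h_j^\perp$.
\end{proof}

\subsection{Adapted metrics}

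Fix $j$, and abbreviate $H=H_j$, $N=N_j$, $\nu=\nu_j$. For $\xi\in\mf g$ put $\|\xi\|=|\xi y|$. This seminorm depends on the point of $\Sigma$ and vanishes on $\mf h$.

\begin{lemma}\label{expansion}
For $s\in\mf p\cap\mf h^\perp$ and $n\in N$, put $u=e^s\gamma(\psi_j+n)$ and $\kappa=\|s\|^2+|n|^2$. As $r^{-1}+|s|+|n|\to0$, we have $\dist(u,y)=O(\sqrt\kappa)$ and
\begin{align}
\mu^s(u)&=\|s\|^2+o(\kappa),\label{ea}\\
\rho(u)-\rho(y)&=\tfrac12\|s\|^2+\tfrac14|n|^2+o(\kappa).\label{eb}
\end{align}
If $\xi\in\mf p_H$ is a unit vector and $\eta\in\mf p$ satisfies $\eta-\xi\to0$ and $\|\eta\|=O(\|s\|)$, then
\begin{align}\label{ec}
\mu^\eta(u)=\mu_N^\xi(n)+O(\|s\|\sqrt\kappa)+o(\kappa).
\end{align}
\end{lemma}

\begin{proof}
Use coordinates near $x_0$ in which $S_0$ is linear. The point $x=\gamma(\psi_j+n)$ equals $y+n+o(|n|)$. Since $\mu(y)=0$ and $\mf gy$ is asymptotically orthogonal to $N$,
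\[
\mu^s(x)={\rm Re}\langle sy,x-y\rangle+O(|s||n|^2)=o(\kappa).
\]
Also $sx=sy+O(|s||n|)$, and the vector field of $s$ is invariant under its own flow, which is $C^1$-close to the identity. So $se^{\tau s}x=sy+o(\sqrt\kappa)$ for $0\le\tau\le1$. Hence $u=y+sy+n+o(\sqrt\kappa)$, and $\mu^s(e^{\tau s}x)=\tau\|s\|^2+o(\kappa)$ by \eqref{mono}. This proves \eqref{ea}, and gives $\rho(u)-\rho(x)=\frac12\|s\|^2+o(\kappa)$. As a function of $n$, $\rho(x)$ is invariant under $K\cap H$, so it has no linear term. With \eqref{taylor} this proves \eqref{eb}.

For \eqref{ec}, expand $\mu^\eta$ at $y$. The constant term is zero and the linear term is $O(\|\eta\|\sqrt\kappa)$. The quadratic form differs by $o(1)$ from that of $\mu^\xi$ at $x_0$, which restricts to $\mu_N^\xi$ on $N$.
\end{proof}

A possibly discontinuous metric $g$ on $\Sigma$ is {\bf adapted at level $j$} if there is $p:\Sigma\to H$ with $d(g,p)\to0$ and $p\nu\to0$. In this case we always take for $p$ the point of $Y_H$ nearest to $g\gamma^{-1}$, which moves $p$ by a distance $o(1)$. Then, in a suitable gauge,
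\begin{align}\label{adapted}
g=e^s\gamma p,\qquad g\psi=e^s\gamma(\psi_j+n),\qquad s\in\mf p\cap\mf h^\perp,\quad n=p\nu,\quad s,n\to0.
\end{align}
If $g$ is smooth, then $s$ and $p$ can be chosen smooth locally. They are unique up to the action of $K\cap H$, so $|s|$, $\|s\|$ and $|n|$ are functions on $\Sigma$.

\begin{lemma}\label{step}
If $g\psi\to Kx_0$, then $g$ is adapted at level $0$. Suppose $g$ is adapted at level $j<J$, and put $a=a_{j+1}$.
\begin{enumerate}
\item If $r^a|n|$ is bounded, there is $p':\Sigma\to H_{j+1}$ with $d(g,p')$ and $r^a|p'\nu_{j+1}|$ bounded.
\item If $r^a|n|\to|x_{j+1}|$, then $g$ is adapted at level $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $G\times_{H_0}S_0$ we have $g\psi=[g,f_0+\nu_0]$, and the first statement follows. In the slice neighbourhood of $x_{j+1}$ we have $z^an=[p,f_{j+1}+z^a\nu_{j+1}]$. The limit points of $z^an$ lie in the fibre of $P$ through $x_{j+1}$, which is contained in this neighbourhood. So in case (1), $z^an$ stays in a compact subset of the neighbourhood, which is the assertion. In case (2) the limit points have minimal norm in the fibre. So $z^an\to(K\cap H_j)x_{j+1}$, and we can choose $p'$ with $d(p,p')\to0$ and $z^ap'\nu_{j+1}\to0$.
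\end{proof}

\section{From vortices to filtered maps}\label{s5}

In this section $(A,u)=(A_g,g\psi)$ is an affine vortex. We prove Theorem \ref{main}(1).

\subsection{The limit at infinity}

\begin{prop}\label{limit}
There is $x_0\in Z$ such that $u(z)\to Kx_0$ as $z\to\infty$.
\end{prop}

\begin{proof}
The equations give $D_{\bar z}D_zu=\frac12\mu(u)u$. Differentiating once more and using the compactness of the image, we find that $f=1+|D_zu|^2$ satisfies $\Delta f\ge-Cf^2$. The mean value inequality \cite[Lemma 4.3.2]{MS}, on small discs of fixed radius, shows that $f$ is bounded. So $|\mu(u)|$ is Lipschitz and square integrable, and $\mu(u)\to0$.

As the energy is finite, there are radii $r_i\to\infty$ with $\int_{r=r_i}|Du|\to0$. Passing to a subsequence, the images of these circles converge to an orbit $Kx_0\subset Z$. Let $W$ be any $K$-invariant open neighbourhood of $Kx_0$, with compact closure in $U$, so small that $\rho>0$ on $\partial W$. Then $P\ne0$ on $Z\cap\partial W$. Indeed, a point $x\in Z$ minimizes $\rho$ on its orbit, and if $P(x)=0$ then $x_0\in\ov{Gx}$, so $\rho(x)\le0$. Hence there is $\delta>0$ such that $|P(u)|\ge3\delta$ whenever $u\in\partial W$ and $r$ is large. For large $i$ we have $|P(u)|<\delta$ on the circle $r=r_i$.

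Suppose $u$ leaves $W$ in the annulus $r_i<r<r_{i+1}$. On the part of the annulus where $u\in W$, the holomorphic map $P(u)$ takes a value of norm $2\delta$, and it is proper over the open ball of radius $\delta$ around that value. By Lelong's inequality its area is at least $\pi\delta^2$. But its area is at most a constant times the energy of the annulus. This is impossible for large $i$.
\end{proof}

\subsection{The main estimate}

We now put $\psi$ in the form of Proposition \ref{tower}.

\begin{prop}\label{estimate}
The metric $g$ is adapted at every level. At level $J$ we have $|n|=O(1/r)$, and $|\Theta_p|\le\Delta v$ for some function $v=o(\log r)$.
\end{prop}

\begin{proof}
By Lemma \ref{step}, $g$ is adapted at level $0$. Suppose it is adapted at level $j$, and use the notation \eqref{adapted}.

{\it Step 1: equations for $s$ and $p$.} Let $D$ be the covariant derivative of $A_{\gamma p}$. Since $\gamma$ commutes with $H$, this connection preserves $\mf h$ and $\mf h^\perp$, and $\Theta_{\gamma p}=\Theta_\gamma+\Theta_p$. We apply \eqref{curv} with $g_0=\gamma p$ and $\Theta_{g_1}=\mu(u)$. Pairing with $s$, which is orthogonal to $\Theta_p$, and using \eqref{ea}, we get near infinity
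\begin{align}\label{seq}
\Delta|s|^2\ge|Ds|^2+\|s\|^2-o(1)|n|^2-Cr^{-2-\epsilon}.
\end{align}
Next let $\xi\in\mf p_H$ be a unit vector and $\eta=\frac{\ad s}{\sinh\ad s}\xi$. The formula for the bracket of two vector fields gives
\[
\|[\xi_1,\xi_2]\|\le C\big(|\xi_1|\,\|\xi_2\|+|\xi_2|\,\|\xi_1\|\big).
\]
Since $\|\xi\|=0$, induction gives $\|(\ad s)^l\xi\|\le C^l|s|^{l-1}\|s\|$ for a suitable $C$. So $\|\eta\|=O(\|s\|)$. When we pair \eqref{curv} with $\eta$, the second derivatives drop out, because $(D_1^2+D_2^2)s\perp\xi$. The term containing $\Theta_p$ is $\langle\Theta_p,\xi\rangle+O(|s|^2|\Theta_p|)$. Hence \eqref{ec} gives
\begin{align}\label{peq}
\Theta_p=\mu_N(n)+o(1)|n|^2+O\big(\|s\||n|+\|s\|^2+|Ds|^2+r^{-2-\epsilon}\big).
\end{align}

{\it Step 2: a differential inequality.} Where $n\ne0$, put $\hat\mu=\mu_N(n)/|n|^2$, which is bounded. The section $n$ is holomorphic for $A_p$, so $\Delta\log|n|\ge2\langle\Theta_p,\hat\mu\rangle$. Insert \eqref{peq} and use $C|\hat\mu|\|s\||n|\le|\hat\mu|^2|n|^2+C^2\|s\|^2$. Adding a large multiple of \eqref{seq}, we find constants $M,M'$ such that
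\[
\varphi:=\log|n|+M|s|^2+M'r^{-\epsilon}\quad\text{satisfies}\quad\Delta\varphi\ge(|\hat\mu|^2-o(1))|n|^2.
\]
Note that $\varphi=\log|n|+o(1)$ and $m(n)=m(\nu)$. By \eqref{KN}, for every $\delta>0$ there is $\delta'>0$ such that, for large $r$,
\begin{align}\label{key}
|n|>(1+\delta)m(\nu)\quad\Longrightarrow\quad\Delta\varphi\ge\delta'|n|^2.
\end{align}

{\it Step 3: the Ahlfors argument.} Let $a=\min(a_{j+1},1)$ and $L=\lim r^am(\nu)$. Thus $L=|x_{j+1}|$ if $j<J$, and $L=0$ if $j=J$. Fix $\Lambda>L$ and put $\phi=\varphi+a\log r$. In the coordinate $\zeta=\log z$, inequality \eqref{key} and $a\le1$ give
\[
\Delta_\zeta\phi\ge\delta''e^{2\phi}\qquad\text{where }\phi>\log\Lambda\text{ and }{\rm Re}\,\zeta\text{ is large},
\]
for some $\delta''>0$. On the disc $|\zeta-\zeta_0|<R$, the function $\phi_0=\log\frac{\Lambda R^2}{R^2-|\zeta-\zeta_0|^2}$ is at least $\log\Lambda$ and tends to $+\infty$ at the boundary. It satisfies $\Delta_\zeta\phi_0=4(\Lambda R)^{-2}e^{2\phi_0}$. Fix $R$ with $4(\Lambda R)^{-2}\le\delta''$. Then $\phi-\phi_0$ cannot have a positive maximum if ${\rm Re}\,\zeta_0$ is large, so $\phi(\zeta_0)\le\log\Lambda$. Since $|n|\ge m(\nu)$, this proves $r^a|n|\to L$. By Lemma \ref{step} and induction, $g$ is adapted at all levels, and $r|n|\to0$ at level $J$.

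{\it Step 4: the last level.} Let $j=J$ and choose $1<a'<a_{J+1}$. By \eqref{key}, the function $\max(\varphi,-a'\log r)$ is subharmonic near infinity, and it is bounded above. By (E1) and \eqref{key}, $|n|^2$ is integrable on the set $\{\varphi>-a'\log r\}$. On the complement $|n|\le r^{-a'}$. So $|n|^2$ is integrable and $O(r^{-2})$. By \eqref{seq} and \eqref{peq},
\[
|\Theta_p|\le C\Delta|s|^2+C'(|n|^2+r^{-2-\epsilon}).
\]
Now (E2) gives $v$.
\end{proof}

\subsection{The filtered map of a vortex}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Work at level $J$. By \eqref{kato} and Proposition \ref{estimate}, $\sqrt{1+d(\,\cdot\,,p)^2}+v$ is subharmonic along every flat metric. We apply Lemma \ref{exterior} to flat metrics twice, with $g_0=p$.

First take $g'=p$. By uniqueness in Proposition \ref{dirichlet}, the Dirichlet solutions are $H$-metrics. We get a flat $H$-metric $p_\flat\sim p$. The function $\log|z\,p_\flat\nu|$ is subharmonic and at most $o(\log r)$, so $|p_\flat\nu|=O(1/r)$. Hence
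\begin{align}\label{near}
\dist(\gamma p_\flat\psi,y)=O(1/r),\qquad y\in Z,\quad y\to x_0.
\end{align}
Next return to the original frame and take $g'=g$, which is defined on $\C$. We get a flat metric $g_\flat\sim g$ on a region $\{r>R_0\}\subset\C$. On the cover it is at bounded distance from $p_\flat$, by (E1).

A flat metric is represented by a multivalued holomorphic map with monodromy in $K$. Therefore $g_\flat=r^{-\lambda'}c$, where $c$ is holomorphic and single valued on $\{r>R_0\}$ and $\lambda'\in i\mf t$ for a maximal torus $T\subset K$. We can take $|\alpha(\lambda')|\le1$ for all roots $\alpha$. By the Birkhoff--Grothendieck theorem \cite{Grothendieck}, $c=c_-hz^{\lambda''}c_+$. Here $c_+$ is entire, $\lambda''$ is a cocharacter of $T$, $h\in G$, and $c_-=1+O(1/z)$. By the Bruhat decomposition, $h=h_1kh_2$, where $k\in K$ normalizes $T$, $r^{-\lambda'}h_1r^{\lambda'}$ is bounded, and $z^{-\lambda''}h_2z^{\lambda''}$ is polynomial. The condition on the roots makes $r^{-\lambda'}c_-r^{\lambda'}$ bounded. So after an entire change of frame, $g_\flat$ is at bounded distance from $r^{-\lambda}$, with $\lambda=\Ad(k^{-1})\lambda'-\lambda''$. Then $g\sim r^{-\lambda}$, and $(\lambda,\psi)$ is admissible by \eqref{near} and Lemma \ref{adm}.

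Let $(\chi,\sigma)$ be a compatible reduction. By \eqref{CW} and \eqref{weight},
\[
\Delta b_g=B_g-\langle\mu(u),\chi_g\rangle\ge B_g-w_\sigma\ge0.
\]
So $2\pi\deg_\lambda(\chi,\sigma)=\int_\C\Delta b_g\ge0$. If the degree is zero, then $D_{\bar z}\chi_g=0$ and $\langle\mu(u),\chi_g\rangle=w_\sigma$. The second equality gives $\chi_gu=0$ by \eqref{mono}. So $\xi=\Ad(g^{-1})\chi_g$ is holomorphic, $\xi\psi=0$, and $|\Ad(r^{-\lambda})\xi|\le r^{o(1)}$. In an eigenbasis of $\ad\lambda$ we see that $\xi$ is polynomial and $\Ad(r^{-\lambda})\xi$ is bounded. Thus the reduction is split, and $(\lambda,\psi)$ is polystable.

Two presentations of the same gauge class differ by an entire change of frame $c$ with $r^{-\lambda_2}c\sim r^{-\lambda_1}$. Both metrics are flat, so their distance is bounded and $c$ is an isomorphism.
\end{proof}

\section{Construction of vortices}\label{s6}

In this section $(\lambda,\psi)$ is admissible. We prove Theorem \ref{main}(2).

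\subsection{Solutions near infinity}

Take $x_0$ from Lemma \ref{adm}. For large $|z|$, put $\rho_*(z)=\inf_{h\in G}\rho(h\psi(z))$.

\begin{lemma}\label{model}
On some end there is a metric $g_0$ with $d(g_0,r^{-\lambda})=O(\log\log r)$, $g_0\psi\to Kx_0$, and
\begin{align}\label{modelbound}
|\Theta_{g_0}|+\rho(g_0\psi)-\rho_*\le C(r\log r)^{-2}.
\end{align}
\end{lemma}

\begin{proof}
Put $\psi$ in the form of Proposition \ref{tower}. Let $g_\lambda$ denote $r^{-\lambda}$ in the new frame, let $g$ be the metric of Lemma \ref{adm}, and put $u=g\psi$.

{\it Step 1: there is $p:\Sigma\to H_J$ with $d(g,p)$ bounded and $|p\nu_J|=O(1/r)$.} The metric $g$ is adapted at level $0$. Suppose it is adapted at level $j$. Since $\dist(u,Z)=O(1/r)$, we have
\[
|\mu^\eta(u)|\le C(|\eta u|/r+|\eta|/r^2),\qquad\eta\in\mf p.
\]
If $\eta=s$, or if $\eta$ is a unit vector in $\mf p_{H_j}$, then $|\eta u|=O(\sqrt\kappa)$. So along any sequence with $r|n|\to\infty$ we have $\mu^\eta(u)=o(\kappa)$ for these $\eta$. Then \eqref{ea} gives $\|s\|=o(|n|)$, \eqref{ec} gives $\mu_{N_j}(n)=o(|n|^2)$, and \eqref{KN} gives $m(\nu_j)/|n|\to1$.

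If $a_{j+1}<1$, this applies to every sequence tending to infinity, and $g$ is adapted at level $j+1$ by Lemma \ref{step}(2). If $a_{j+1}\ge1$, then $m(\nu_j)=O(1/r)$, so there is no such sequence and $|n|=O(1/r)$. In that case either $j=J$ and we are done, or $j=J-1$ and $a_J=1$, and Lemma \ref{step}(1) gives the claim.

{\it Step 2: definition of $g_0$.} Work at level $J$. We may replace $p$ by the nearest point projection of $g_\lambda$ to $Y_H$, which is smooth. Lemma \ref{exterior} for flat metrics, with $v=0$, gives a flat $H$-metric $p_\flat$ at bounded distance from $g_\lambda$. Represent it by a multivalued holomorphic map with monodromy $k\in K\cap H$. Then $zp_\flat\nu$ is bounded and holomorphic with unitary monodromy. Decomposing into eigenspaces of $k$, we get
\[
zp_\flat\nu=\nu_\infty+O(r^{-\epsilon'}),\qquad k\nu_\infty=\nu_\infty,
\]
for some $\epsilon'>0$. Also $m(\nu_\infty)=\lim r\,m(\nu)=0$. By the Hilbert--Mumford criterion there is $\xi\in\mf p_H$ with $|e^{\tau\xi}\nu_\infty|\le e^{-\tau}|\nu_\infty|$ for $\tau\ge0$. We can take $\Ad(k)\xi=\xi$. Indeed, if $\nu_\infty=0$ take $\xi=0$; otherwise Kempf's optimal destabilizing ray \cite{Kempf} has a unique representative in $\mf p_H$, which is therefore fixed by $k$. So
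\[
g_0=\gamma\,e^{\xi\log\log r}p_\flat
\]
is a well-defined metric on $\Sigma$. Its curvature is $\Theta_\gamma-(r\log r)^{-2}\xi$. We have $g_0\psi=\gamma(\psi_J+n_0)$ with $|n_0|\le C(r\log r)^{-1}$. By \eqref{eb}, $\rho(g_0\psi)-\rho(y)\le C(r\log r)^{-2}$.

{\it Step 3: $\rho_*\ge\rho(y)$.} Fix a small $\delta>0$. At a point with $r$ large, let $\mathcal T\subset Y$ be the set of all $Ke^s\gamma p$ with $p\in H$, $s\in\mf p\cap\mf h^\perp$, $|s|\le\delta$ and $|p\nu|\le\delta$. By \eqref{eb}, the convex function $h\mapsto\rho(h\psi)-\rho(y)$ is at least $\kappa/8$ on $\mathcal T$. By Lemma \ref{gamma} it is at least $1/(Cr^2)$ on $\partial\mathcal T$. Its value at $g_0\in\mathcal T$ is smaller than this. By convexity its infimum over $Y$ equals its infimum over $\mathcal T$, which is nonnegative.
\end{proof}

In particular $\rho_*>-\infty$, so every reduction satisfies
\begin{align}\label{wpos}
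w_\sigma(z)\ge0\qquad\text{for large }|z|.
\end{align}

\begin{prop}\label{end}
For large $R_0$, the solutions of \eqref{eq} on $\{R_0\le r\le R\}\subset\C$ with boundary values $r^{-\lambda}$ subconverge to a solution $g_1\sim r^{-\lambda}$. Every solution $g\sim r^{-\lambda}$ near infinity has finite energy there, and satisfies $g\psi\to Kx_0$ and $d(g,r^{-\lambda})=O(\log\log r)$.
\end{prop}

\begin{proof}
Let $g=e^sg_0$ be a local solution, $u=g\psi$, and $f=\sqrt{1+|s|^2}$. By convexity $\mu^s(u)\ge\rho(u)-\rho(g_0\psi)$. Since $\Delta\log\log r=-(r\log r)^{-2}$, inequalities \eqref{kato} and \eqref{modelbound} give
\begin{align}\label{barrier}
\Delta(f-C\log\log r)\ge(\rho(u)-\rho_*)/f\ge0.
\end{align}
The first assertion now follows from Lemma \ref{exterior}.

If $g\sim r^{-\lambda}$, then (E1) shows that $f=O(\log\log r)$ and that the middle term of \eqref{barrier} is integrable. So the mean of $\rho(u)-\rho_*$ over the disc of radius $|z|/2$ around $z$ tends to $0$. The function $\rho(u)$ is subharmonic by Lemma \ref{potential}, and $\rho_*\le\rho(g_0\psi)\to0$. Hence $\limsup\rho(u)\le0$, and the energy is finite by (E1). Finally, let $W$ be a small $K$-invariant neighbourhood of $Kx_0$, with $\rho\ge\delta>0$ on $\partial W$. For large $r$ we have $g_0\psi\in W$, and $\rho(h\psi)<\delta$ for all $h$ on the geodesic from $g_0$ to $g$. So $u\in W$.
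\end{proof}

\subsection{Solutions on the plane}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{end}, only uniqueness and existence remain. If $g$ and $e^sg$ are solutions on $\C$ with $|s|=o(\log r)$, then $|s|$ is subharmonic, hence constant. By \eqref{id} and \eqref{mono}, $Ds=0$ and $s\,g\psi=0$. So the two solutions define the same vortex. We prove existence in four steps.

{\it Step 1: automorphisms.} Call $\xi\in\mf{aut}(\lambda,\psi)$ hyperbolic if every $\xi(z)$ is diagonalizable with real eigenvalues. Let $\mf a$ be a maximal real subspace of commuting hyperbolic elements. Evaluation at finitely many points embeds $\Gamma_\lambda$ in a power of $G$, so these elements are semisimple, and $\mf a$ is tangent to a torus of $\Gamma_\lambda$. Maximal tori of $\Gamma_\lambda$ are conjugate. So after an isomorphism we may assume that $\mf a$ consists of constant elements of $\mf p$ commuting with $\lambda$.

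For $\xi\in\mf a$, the function $\mu^\xi$ is locally constant on the zero set of the vector field of $\xi$. By \eqref{wpos}, applied to the constant reductions defined by $\pm\xi$, we have $\mu^\xi(\psi)=0$. These two reductions are therefore compatible, and their degrees are $\pm\langle\lambda,\xi\rangle$. Polystability gives $\lambda\perp\mf a$. Put
\[
\mf p'=\{s\in\mf p:[s,\mf a]=0,\ s\perp\mf a\}.
\]
If a solution $e^s$ of a Dirichlet problem has $s\in\mf p'$ on the boundary, then $s\in\mf p'$ everywhere. Indeed, by uniqueness it is invariant under $\exp(i\mf a)$, so $[s,\mf a]=0$. Then $\Delta\langle s,\xi\rangle=\mu^\xi(e^s\psi)=0$ for $\xi\in\mf a$.

In particular the metric $g_1$ of Proposition \ref{end} takes values in $\exp\mf p'$. Using a cutoff function we make it a metric on $\C$ with values in $\exp\mf p'$, unchanged near infinity. Put $u_1=g_1\psi$. The error $E=\Theta_{g_1}-\mu(u_1)$ is supported in some disc $\D_{R_1}$.

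{\it Step 2: exhaustion.} Let $e^{s_R}g_1$ be the solution on $\D_R$ with $s_R=0$ on the boundary. Then $s_R$ takes values in $\mf p'$, because $ke^s\mapsto\langle s,\xi\rangle$ is a homomorphism on the centralizer of $\mf a$ for each $\xi\in\mf a$. By \eqref{kato}, $\Delta|s_R|\ge-|E|$. So $L_R=\max|s_R|$ is attained in $\D_{R_1}$, and
\begin{align}\label{L1}
L_R\le C+C\int_{\D_{R_1+1}}|s_R|.
\end{align}
If $L_R$ is bounded along a sequence $R\to\infty$, then Proposition \ref{dirichlet} gives the required solution. So suppose $L_R\to\infty$. We will contradict polystability.

Put $\chi_R=s_R/L_R$, and let $D$ be the covariant derivative of $A_{g_1}$. Integrate \eqref{id} over $\D_R$ and divide by $L_R$. For $T=L_R$ this gives equality in
\begin{align}\label{ineq}
\int\big\langle q_T(\ad\chi_R)D_{\bar z}\chi_R,D_{\bar z}\chi_R\big\rangle+\int\big\langle\mu(e^{T\chi_R}u_1)-\mu(u_1),\chi_R\big\rangle\le\int\langle E,\chi_R\rangle.
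\end{align}
Both integrands on the left are nonnegative and nondecreasing in $T$, so \eqref{ineq} holds for $0<T\le L_R$. Since $|\chi_R|\le1$, the case $T=1$ bounds $\chi_R$ in $W^{1,2}_{loc}$. A subsequence converges weakly in $W^{1,2}_{loc}$ and almost everywhere to a map $\chi_\infty:\C\to\mf p'$, which is nonzero by \eqref{L1}. By weak lower semicontinuity and Fatou's lemma, \eqref{ineq} holds on $\C$ for $\chi_\infty$ and every $T$.

{\it Step 3: the limit is a reduction.} As $T\to\infty$, $q_T(x)$ increases to $2/|x|$ if $x<0$, and to $+\infty$ if $x\ge0$. So $D_{\bar z}\chi_\infty\in\mf n_{\chi_\infty}$ almost everywhere. It follows that the real functions ${\rm tr}\,\chi_\infty^l$ are holomorphic, so $\chi_\infty$ has constant eigenvalues on $\C^\ell$. For each real $a$, the projection $\pi$ onto the eigenspaces with eigenvalue $\le a$ is a polynomial in $\chi_\infty$. It lies in $W^{1,2}_{loc}$ and satisfies $(1-\pi)D_{\bar z}\pi=0$. By the regularity theorem of Uhlenbeck--Yau \cite{UY}, on a curve such a projection is smooth and defines a holomorphic subbundle. Hence $\chi_\infty$ is smooth and takes values in one adjoint $K$-orbit, say that of $\chi$. Writing locally $\chi_\infty=\Ad(k)\chi$, the condition $D_{\bar z}\chi_\infty\in\mf n_{\chi_\infty}$ says that $\sigma=g_1^{-1}kQ_\chi$ is holomorphic. So $(\chi,\sigma)$ is a reduction with $\chi_{g_1}=\chi_\infty$.

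Letting $T\to\infty$ in \eqref{ineq} and using \eqref{CW}, we obtain for $r\ge R_1$
\begin{align}\label{final}
2\pi r\,\frac{d}{dr}\ov b_{g_1}(r)+\int_{\D_r}w_\sigma\le0.
\end{align}
The limit \eqref{degree} is greater than $-\infty$, and $w_\sigma$ is locally bounded below and satisfies \eqref{wpos}. So \eqref{final} shows that $w_\sigma$ is integrable on $\C$.

We claim that $w_\sigma$ satisfies the sub-mean value inequality on every disc. Let $c$ lift $\sigma$, and put $\phi=c^{-1}\psi$. The functions $w_T=\frac1T\int_0^T\mu^\chi(e^{\tau\chi}\phi)\,d\tau$ increase to $w_\sigma$. The Lie derivative of the K\"ahler form along the vector field of $\chi$ is $2i\partial\ov\partial\mu^\chi$, so
\[
T\Delta w_T=|\partial_1(e^{T\chi}\phi)|^2-|\partial_1\phi|^2\ge-|\partial_1\phi|^2.
\]
The claim follows by monotone convergence. Taking large discs, we find $w_\sigma\le0$ everywhere. Taking large discs centred at a point where \eqref{wpos} holds, we find $w_\sigma=0$ almost everywhere. So the reduction is compatible, and its degree is $\le0$ by \eqref{final}.

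{\it Step 4: the contradiction.} By polystability the reduction is split. So there is $\xi\in\mf{aut}(\lambda,\psi)$ with
\[
\xi(z)\in\Ad(g_1(z)^{-1})\big(\chi_\infty(z)+\mf n_{\chi_\infty(z)}\big)\qquad\text{for all }z.
\]
These affine spaces are invariant under $\exp(i\mf a)$. Averaging over the closure of this group, we may assume $[\xi,\mf a]=0$. Each $\xi(z)$ is conjugate to $\chi$, so $\xi\in\mf a$ by maximality. Then $\Ad(g_1)\xi=\xi$, and $\xi-\chi_\infty$ is both Hermitian and nilpotent. Hence $\chi_\infty=\xi\in\mf a\cap\mf p'=0$, a contradiction.
\end{proof}

\section{Classification for linear targets}\label{s7}

\subsection{Finite energy solutions}

Let $X=V$ be a unitary representation of $K$ and $\mu=\mu_V-\tau$, with $\tau\in\mf p$ central. The moment map need not be proper.

\begin{prop}\label{bounded}
Every finite energy solution over $\C$ with target $V$ is bounded. Hence Theorem \ref{main} classifies all finite energy solutions, for every $K$, $V$ and $\tau$.
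\end{prop}

\begin{proof}
By Kato's inequality $\nabla|u|\in L^2$, so the circle means of $|u|$ are $O(\sqrt{\log r})$. If $P_l$ is a homogeneous $G$-invariant polynomial of degree $l>0$, then $P_l(u)$ is entire and $|P_l(u)|^{1/l}\le C|u|$. So $P_l(u)$ is constant, and hence so is $m(u)$. By \eqref{KN}, there is $\delta>0$ with $|\mu_V(u)|\ge\delta|u|^2$ wherever $|u|$ is large. There we have
\[
\tfrac14\Delta|u|^2\ge\langle\mu_V(u)-\tau,\mu_V(u)\rangle\ge\tfrac12\delta^2|u|^4.
\]
Comparison with $C(1-|z-z_0|^2)^{-2}$ on unit discs bounds $|u|^2$.
\end{proof}

\subsection{Torus actions}

Let $K$ be a torus acting on $\C^N$ with weights $\alpha_1,\dots,\alpha_N$, regarded as elements of $\mf p$. Then $\mu(x)=\frac12\sum|x_j|^2\alpha_j-\tau$. For a set $I$ of indices, let $C(I)$ be the set of combinations $\sum_{j\in I}t_j\alpha_j$ with all $t_j>0$, with $C(\emptyset)=\{0\}$. Given $\lambda\in\mf p$ and polynomials $\psi=(\psi_1,\dots,\psi_N)$, put
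\[
I=\{j:\psi_j\ne0\},\qquad e_j=\langle\alpha_j,\lambda\rangle-\deg\psi_j,\qquad I_a=\{j\in I:e_j\le a\}.
\]

\begin{cor}\label{torus}
For arbitrary weights and arbitrary $\tau$, gauge classes of finite energy solutions are in bijection with pairs $(\lambda,\psi)$, modulo the action of $G$ on $\psi$, such that
\begin{enumerate}
\item $e_j\ge0$ for all $j\in I$;
\item $\tau\in C(I_a)$ for all $0\le a<1$;
\item $-\lambda\in C(I)+\R\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
Isomorphisms are constant and preserve $\lambda$. Condition (A1) says that $\psi$ is polynomial and satisfies (1). Then $v=z^{-\lambda}\psi$ has $|v_j|\asymp r^{-e_j}$ for $j\in I$. We use Stiemke's lemma: a finite set of vectors has a relation with positive coefficients if and only if every linear form which is nonnegative on the set vanishes on it.

Suppose $\tau\notin C(I_a)$ for some $a\in[0,1)$. Then there is $\chi$ with $\langle\alpha_j,\chi\rangle\ge0$ for $j\in I_a$ and $\langle\tau,\chi\rangle\le0$, with at least one inequality strict. For compact $\Omega$ and large $r$, we then have $\mu^\chi>0$ within distance $O(1/r)$ of $\Omega^{-1}v$. So (A2) fails.

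Conversely, assume (2), and let $I'=\{j\in I:e_j<1\}$. Let $a$ run through $0$ and the values $e_j$, $j\in I'$. Choose a positive representation of $2\tau$ over each $I_a$, and form their convex combination with weights proportional to $r^{-2a}$. This gives $2\tau=\sum_{I'}t_j\alpha_j$ with $t_j\asymp|v_j|^2$. Let $v'$ be the part of $v$ indexed by $I'$, so that $v-v'=O(1/r)$. Since $\tau\in C(I')$, the Kempf--Ness function of $v'$ is proper on the span of these weights. So there is $s$ in the span with $e^sv'\in Z$, that is,
\[
\sum_{j\in I'}\big(e^{2\langle\alpha_j,s\rangle}|v_j|^2-t_j\big)\alpha_j=0.
\]
If $|s|\to\infty$ and $s/|s|\to\chi$ along a sequence, the pairing of the left side with $\chi$ would eventually be positive. So $s$ is bounded, and (A2) holds.

A reduction is just an element $\chi\in\mf p$, and its degree is $\langle\lambda,\chi\rangle$. Given (2), it is compatible if and only if $\chi\perp\tau$ and $\langle\alpha_j,\chi\rangle\le0$ for all $j\in I$. It is split if and only if $\langle\alpha_j,\chi\rangle=0$ for all $j\in I$. By Stiemke's lemma for the vectors $\lambda$ and $\alpha_j$ $(j\in I)$ in $\mf p/\R\tau$, polystability is equivalent to (3).
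\end{proof}

\begin{example}
For $K=U(1)$, $\alpha_j=1$ and $\tau=\frac12$, the conditions say that $\psi\ne0$ and $\lambda=\max_j\deg\psi_j$. This is the classification of Xu \cite{Xu}.
\end{example}

\begin{example}
Let $K=U(1)^2$ with the standard inner product act on $\C^2$ with $\alpha_1=(1,0)$ and $\alpha_2=(1,1)$, and let $\tau=(\frac12,0)$. The moment map is proper, and a circle fixes $Z$. If $\psi_1,\psi_2$ are nonzero of degrees $d_1,d_2$, the conditions become
\[
\lambda=(d_1,-b),\qquad 0<b\le d_1-d_2-1.
\]
So vortices with the prescribed zeros exist if and only if $d_1\ge d_2+2$, and they then form a half-open interval.

The endpoint shows that the order $\log\log r$ in Theorem \ref{main} is optimal. Write $g=(e^{f_1},e^{f_2})$. Then $\Delta f_2=\frac12|u_2|^2$ and $f_2=O(\log r)$, so $u_2\in L^2$. If $b=d_1-d_2-1$ and $d(g,r^{-\lambda})=o(\log\log r)$, we would have $|u_2|^2\ge r^{-2}(\log r)^{-1}$ for large $r$, which is not integrable.
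\end{example}

\begin{rem}
The same computation applies to the circle action on $\mathbb P^1$ with $\mu\ge0$ and $Z=\{0\}$. For nonconstant $\psi$, Theorem \ref{main} requires that $\psi$ be rational and that $1-l\le\lambda<0$, where $l$ is its order of vanishing at infinity. In particular $l\ge2$, in agreement with \cite{Schroers, Yang}.
\end{rem}

\end{document}
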